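\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fe}{\mathfrak e}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Err}{Err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
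\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Global and long time existence for 2-D nonlinear elastic waves\\ in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Outside an obstacle in three dimensions, small nonlinear elastic waves exist almost globally (Metcalfe), and globally under a null condition (Metcalfe and Thomases). We treat the 2-D exterior problem for a compressible isotropic hyperelastic material clamped along a star-shaped obstacle. For compactly supported data of size $\ve$, without any symmetry, the solution exists up to time $c\ve^{-2}$ for every material, up to time $\exp(c\ve^{-2})$ under the quadratic null condition, and globally if two cubic null conditions also hold. The main step is to commute the exterior problem with arbitrarily many scaling vector fields while keeping the growth rate of the energy independent of their number.

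\medskip\noindent
\textbf{Keywords.} Elastic waves, exterior domain, null condition, scaling vector field, ghost weight, Hardy inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cO\subset\R^2$ be a compact obstacle with smooth boundary which contains the origin in its interior and is star-shaped with respect to it. Let $\cK=\R^2\setminus\cO$ be filled with a homogeneous, isotropic, hyperelastic material of unit density. The displacement $u=(u^1,u^2)$ is a critical point of $\iint\big(\frac12|\p_tu|^2-W(\nabla u)\big)dxdt$, where $(\nabla u)_{ij}=\p_ju^i$ and the stored energy $W$ is smooth near the zero matrix. Isotropy and frame indifference give
\begin{equation}\label{iso}
W(QHQ^T)=W(H)\qquad\text{for all }Q\in O(2).
\end{equation}
Constants and multiples of $\tr H$ and $\det H$ do not affect the Euler--Lagrange equation. Modulo such terms,
\[
W=W_2+V,\qquad W_2(H)=\frac{c_2^2}{2}|H|^2+\frac{c_1^2-c_2^2}{2}(\tr H)^2,\qquad V(H)=O(|H|^3).
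\]
As usual we assume $c_1>c_2>0$; these are the speeds of pressure and shear waves. With the Lam\'e operator $\cA=c_2^2\Delta+(c_1^2-c_2^2)\nabla\dive$, the initial boundary value problem is
\begin{equation}\label{NLE}
\left\{
\begin{aligned}
&\p_t^2u-\cA u=\dive DV(\nabla u),&&(t,x)\in(0,\infty)\times\cK,\\
&u=0,&&(t,x)\in(0,\infty)\times\p\cK,\\
&(u,\p_tu)(0,x)=(u_0,u_1)(x),&&x\in\cK.
\end{aligned}\right.
\end{equation}
Put $\Phi(y)=V\big(y\otimes(1,0)\big)$ for small $y\in\R^2$. Subscripts on $\Phi$ denote derivatives, taken at $y=0$ when no argument is shown. By \eqref{iso}, $\Phi$ is even in $y_2$, so $\Phi_{112}=\Phi_{222}=0$. Define
\begin{equation}\label{null}
\alpha=\Phi_{111},\qquad\beta_1=\Phi_{1111},\qquad\beta_2=\Phi_{2222}-\frac{3\Phi_{122}^2}{c_1^2-c_2^2}.
\end{equation}

\begin{theorem}\label{thm}
There is an integer $N_0=N_0(c_1,c_2,\cO)$ such that, for $N\ge N_0$ and $M_0>0$, there are $\ve_0,c,C>0$ with the following property. Let $(u_0,u_1)\in C^\infty(\overline\cK)$ be supported in $\{|x|\le M_0\}$, satisfy the compatibility conditions of all orders, and obey
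\begin{equation}\label{data}
\|u_0\|_{H^{2N+1}(\cK)}+\|u_1\|_{H^{2N}(\cK)}\le\ve\le\ve_0.
\end{equation}
Then \eqref{NLE} has a unique smooth solution on $[0,T_\ve)\times\overline\cK$, where
\begin{enumerate}
\item[\rm(i)] $T_\ve=\infty$ if $\alpha=\beta_1=\beta_2=0$;
\item[\rm(ii)] $T_\ve=\exp(c\ve^{-2})$ if $\alpha=0$;
\item[\rm(iii)] $T_\ve=c\ve^{-2}$ in general.
\end{enumerate}
On this interval, with $Z=\{\p_t,\p_1,\p_2,\,x_1\p_2-x_2\p_1,\,t\p_t+x\cdot\nabla\}$,
\begin{subequations}
\begin{align}
\sum_{|a|\le N+1}|\p Z^au|&\le C\ve\,\w{t}^{1/2}\w{x}^{-1}\sum_{k=1,2}\w{|x|-c_kt}^{-3/4},\label{thm:a}\\
\sum_{|a|\le N+1}\|\p Z^au\|_{L^2(\cK)}&\le C\ve,\label{thm:b}\\
\sum_{|a|\le N+1}\|\p Z^au\|_{L^2(\cK\cap\{|x|\le R\})}&\le C_R\,\ve\,\w{t}^{0.002-1/2}\qquad\text{for each }R>0.\label{thm:c}
\end{align}
\end{subequations}
\end{theorem}

\begin{remark}
The constants $\alpha$ and $\beta_1$ measure the quadratic and cubic self-interaction of a pressure wave, and $\alpha=0$ is the planar form of the null condition in \cite{Agemi,Sideris00}. The constant $\beta_2$ measures the cubic self-interaction of a shear wave. Its second term appears because a shear wave forces a pressure field which travels with it and acts back on it. This effect is known in nonlinear acoustics \cite{Zab}, and it is derived here in Lemma \ref{lem:transport}. The coupling coefficient $\Phi_{122}$ is not required to vanish.
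\end{remark}

\begin{remark}
Let $\lambda_1,\lambda_2$ be the singular values of $I+\nabla u$. Up to a multiple of $\lambda_1\lambda_2$, John's harmonic materials \cite{John60} have stored energy $\mathsf f(\lambda_1+\lambda_2)$. For $\nabla u=y\otimes(1,0)$ one has $\lambda_1+\lambda_2=\sqrt{(2+y_1)^2+y_2^2}$. Expanding gives $c_1^2=\mathsf f''(2)$, $c_2^2=\mathsf f'(2)/2$ and
\[
\Phi_{122}=\tfrac12(c_1^2-c_2^2),\quad\Phi_{2222}=\tfrac34(c_1^2-c_2^2),\quad
\alpha=\mathsf f'''(2),\quad\beta_1=\mathsf f''''(2),\quad\beta_2=0.
\]
Thus case (i) contains the classical semilinear material, whose stored energy is $c_2^2\sum_i(\lambda_i-1)^2+\frac12(c_1^2-2c_2^2)(\lambda_1+\lambda_2-2)^2$.
\end{remark}

\begin{remark}
The compatibility conditions say that the functions $\p_t^ju(0,\cdot)$, computed from the equation and the data, vanish on $\p\cK$. They hold, for instance, if the data vanish near $\p\cK$.
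\end{remark}

\begin{remark}
The time scales in (ii) and (iii) are those which are sharp for scalar quasilinear wave equations in the plane. We do not prove upper bounds for the lifespan of \eqref{NLE}, and we do not claim that $N_0$ or the exponents in \eqref{thm:a} and \eqref{thm:c} are optimal.
\end{remark}

We next recall earlier work. For the Cauchy problem in three dimensions, almost global existence of elastic waves is due to John \cite{John88}, with a simpler proof by Klainerman and Sideris \cite{KS}. Global existence under a null condition is due to Sideris \cite{Sideris96,Sideris00} and Agemi \cite{Agemi}. Metcalfe \cite{Metcalfe} and Metcalfe and Thomases \cite{MT} obtained the corresponding results in exterior domains. For the Cauchy problem in two dimensions, Zha \cite{Zha16} proved global existence for radial data under null conditions; see also \cite{Zha20,PZ}, and \cite{Lei} for incompressible materials, which have only one speed.

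Exterior problems are harder in two dimensions because local energy decays slowly. Kubo \cite{Kubo} treated cubic semilinear equations, and Hou, Yin and Yuan \cite{HYYmaps} treated wave maps. For quadratic quasilinear wave equations with the Dirichlet condition, the analogues of (i), (ii) and (iii) were recently proved in \cite{HYY24}, \cite{HY} and \cite{DHY}, respectively. The Neumann problem is studied in \cite{HYY26}. All of these papers concern a single propagation speed. We know of no earlier result for \eqref{NLE} with general data that reaches any of the three time scales in Theorem \ref{thm}.

The plan of the proof comes from \cite{HYYmaps}. There the high order energy is allowed to grow like a fixed power of $t$. Sharp decay is then recovered for fewer derivatives from local energy decay and from a bound on the undifferentiated solution, which also controls the good derivatives. We use this idea in the following form: it suffices to prove
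\begin{equation}\label{intro:energy}
\sum_{|a|\le2N}\|\p Z^au\|_{L^2(\cK)}\le C\ve\w{t}^{A}
\end{equation}
with $A$ possibly large but \emph{independent of $N$}. As in Nash--Moser arguments (compare \cite{Kl80}), interpolation then reduces the price of a few derivatives to $t^{0.001}$. There are two obstructions to \eqref{intro:energy}.

The first is that the shear cone is timelike for pressure waves, so Alinhac's ghost weight \cite{Alinhac} has no sign there. Near this cone we use instead a multiplier which is almost tangent to it. It is related to the scaling multiplier of Morawetz \cite{Morawetz} and to the $r^p$ method \cite{DR}. This forces us to commute with $S=t\p_t+r\p_r$ up to the top order.

The second is the obstacle. The field $S$ is avoided in \cite{HYYmaps,HYY24}, and in three dimensions only a few copies of it are used \cite{MS}. Its commutator at the boundary costs $C_Nt^{-1}$ times the local energy, which would give the growth $t^{C_N}$. We cancel this cost with the additional multiplier $t^{-1}h(r)(r\p_r+\frac12)$, where $h$ decreases from a large constant $K$ to zero like $K-\log\log r$. This gains $Kt^{-1}$ times the local energy, while the logarithmic Hardy inequality bounds the error by $Ct^{-1}$ times the total energy with $C$ independent of $K$.

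The same weight $h$ and the divergence form of \eqref{NLE} give an $L^2$ bound for $Z^au$ and local energy decay. (Divergence structure is also central in \cite{HYY24}.) Pointwise decay follows from ellipticity away from the two cones and, as in \cite{Lindblad}, from integration along characteristics near them. No decay theorem for the linear exterior problem is needed.

\medskip\noindent\textbf{Notations:}
\begin{itemize}
\item $r=|x|$, $\omega=x/r$, $\xi^\perp=(-\xi_2,\xi_1)$, $e_1=\omega$, $e_2=\omega^\perp$, $\w{s}=\sqrt{1+|s|^2}$ and $\p=(\p_t,\nabla)$. The divergence of a matrix is taken row by row, and $\|\cdot\|=\|\cdot\|_{L^2(\cK)}$.
\item $\cK_R=\cK\cap\{r\le R\}$. After scaling, $\p\cK\subset\{r_0<r<1\}$ with $r_0>0$. The outer unit normal $\nu$ of $\cK$ satisfies $\omega\cdot\nu\le0$. We fix $\chi\in C_c^\infty(\{r<2\})$ with $\chi=1$ for $r\le1$.
\item From Section \ref{sec2} on, time is translated so that \emph{the data are given at a large time $t_0$}.
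\item $\Omega=x_1\p_2-x_2\p_1$, $Z=(\p_t,\p_1,\p_2,\Omega,S)$ and $\Gamma=(\p_t,\p_1,\p_2,\tilde\Omega,\tilde S)$, where $\tilde\Omega u=\Omega u-u^\perp$ and $\tilde S=S-1$. A word $a$ of length $|a|$ specifies an ordered product $Z^a$ or $\Gamma^a$. The letters $\p_1,\p_2,\tilde\Omega$ are called spatial.
\item $|f|_m=\sum_{|a|\le m}|Z^af|$, and $f=O_m(g)$ means $|f|_m\ls g$. For $D=1,\nabla,\p,\nabla^2$ one has $|Du|_m\approx\sum_{|a|\le m}|D\Gamma^au|$.
\item $Y=(\p_t,\p_r,\Omega,S)$ and $\hat Y=(\p_t,\p_r,\Omega,S+1)$. For $r\ge1$ one has $|f|_m\approx\sum_{|a|\le m}|Y^af|$. Also $\p_rY^a=\hat Y^a\p_r$ and $\p_tY^a=\hat Y^a\p_t$.
\item $q_k=r-c_kt$, $\rho=\min_k\w{q_k}$, $\cB=t^{1/2}r^{-1}\rho^{-3/4}$ and $\delta=10^{-3}$. With $\bar c=(c_1+c_2)/2$,
\[
\cC_0=\{x\in\cK:\ r\le c_2t/4\},\quad\cC_2=\{c_2t/4<r\le\bar ct\},\quad\cC_1=\{\bar ct<r\le c_1t\}.
\]
\item For $k\in\{1,2\}$ we always write $l=3-k$. The good components near the $k$-th cone are
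\[
\cG_kv=\big(v_t+c_kv_r,\ r^{-1}\Omega v,\ e_l\cdot v_r\big).
\]
\item Four parameters are fixed in this order: $N$, $K$ and $t_0$ large, and then $\sigma_0$ small. Constants $C_*$ depend only on $c_1,c_2,\cO$. Constants $C_N$ may also depend on $N$ and $W$, \emph{but not on $K$ or $t_0$}. Constants $C$, and those implicit in $\ls$, may also depend on $K,t_0,M_0$. No constant depends on $\ve$, or on the quantities $\ve_1,T$ of Section \ref{sec:BA}. We write $o(1)$ for a quantity which, for fixed $N$ and $K$, is made as small as we wish by the choice of $t_0$ and then $\sigma_0$.
\end{itemize}

Section \ref{sec2} contains the preliminary lemmas and the bootstrap assumptions. In Section \ref{sec3} we prove \eqref{intro:energy} and local energy decay. In Section \ref{sec4} we improve the pointwise bounds and prove Theorem \ref{thm}.

\section{Preliminaries and bootstrap assumptions}\label{sec2}

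We use the standard local theory; see \cite{DH}, which applies by finite propagation speed. Small, smooth, compatible data give a unique smooth solution. It continues as long as $\|\nabla u\|_{L^\infty}$ stays small and $\sum_{|a|\le2N+1}\|\p^au\|$ stays bounded. It spreads into the rest state with speed at most $c_1$. Hence $u=0$ for $r\ge c_1t$ if $t_0$ is large.

For $x\in\cK_{c_1t}$ and large $t_0$, the weight satisfies
\begin{equation}\label{B}
\begin{gathered}
t^{-5/4}\ls r^{-1}t^{-1/4}\ls\cB\le1,\qquad\|\cB\|_{L^2(\cK_{c_1t})}+t^{1/2}\|\cB^2\|_{L^2(\cK_{c_1t})}\ls1,\\
\cB\approx r^{-1}t^{-1/4}\ \text{ in }\cC_0,\qquad\cB\approx t^{-1/2}\w{q_k}^{-3/4}\ \text{ in }\cC_k\quad(k=1,2).
\end{gathered}
\end{equation}

\subsection{Commutation, Hardy inequality, elliptic estimates and interpolation}

\begin{lemma}\label{lem:comm}
Let $Lv=\p_t^2v-\dive(D^2W(\nabla u)\nabla v)$. For every word $a$ one has $L\Gamma^au=\dive G_a$, where $G_a$ is a linear combination of terms
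\begin{equation}\label{Ga}
D^3V(0)[\nabla\Gamma^{b_1}u,\nabla\Gamma^{b_2}u,\,\cdot\,]\qquad\text{and}\qquad
B(\nabla u)[\nabla\Gamma^{b_1}u,\dots,\nabla\Gamma^{b_p}u],\quad p\ge3.
\end{equation}
Here $B$ is a smooth family of multilinear maps, $\sum|b_i|\le|a|$, and $|b_i|\le|a|-1$ if $|a|\ge1$.

If $|a|\le m\le2N$, then $G_a$, $\p G_a$ and $SG_a$ are combinations of terms of the form \eqref{Ga} in which one word has length at most $m$ and all the others have length at most $N$.
\end{lemma}

\begin{proof}
The fields $\Gamma$ generate translations, simultaneous rotations of $x$ and $u$, and the scaling $u\mapsto e^{-s}u(e^st,e^sx)$. These are local symmetries of $\p_t^2u=\dive DW(\nabla u)$. For $|a|\ge1$, compose $|a|$ of them and differentiate once in each parameter. Then $G_a$ is the sum of the terms $D^{p+1}V(\nabla u)[\nabla\Gamma^{b_1}u,\dots,\nabla\Gamma^{b_p}u,\cdot]$ over the partitions of $a$ into $p\ge2$ nonempty subwords. For the empty word, $G_0=DV(\nabla u)-D^2V(\nabla u)\nabla u$. Taylor's formula gives \eqref{Ga}. Since $S\nabla=\nabla\tilde S$, applying $\p$ or $S$ preserves this form and raises the total length to at most $2N+1$. The last assertion follows.
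\end{proof}

\begin{lemma}[Hardy inequality]\label{lem:hardy}
For every $K\ge1$ there are $R_K>4$ and a smooth function $h(r)\ge0$ with $h=K$ for $r\le4$, $h=0$ for $r\ge R_K$ and $|rh'|\le1$, such that
\begin{equation}\label{hardy}
\|h'v\|\le2\|\nabla v\|_{L^2(\cK_{R_K})}\qquad\text{whenever }v|_{\p\cK}=0.
\end{equation}
For such $v$ and $R\ge1$ one also has the Poincar\'e inequality $\|v\|_{L^2(\cK_R)}\le2R\log(R/r_0)\|\nabla v\|_{L^2(\cK_R)}$.
\end{lemma}

\begin{proof}
Extend $v$ by zero. The one-dimensional Hardy inequality in the variable $\log(r/r_0)$ gives
\[
\Big\|\frac{v}{r\log(r/r_0)}\Big\|_{L^2(\cK_R)}\le2\|v_r\|_{L^2(\cK_R)}.
\]
Since $1/(r\log(r/r_0))$ is not integrable on $(4,\infty)$, we can choose $h$ with $|h'|\le1/(r\log(r/r_0))$.
\end{proof}

We take $t_0\ge4R_K/c_2$, so that $\cK_{R_K}\subset\cC_0$.

\begin{lemma}[Elliptic estimates, see \cite{ADN}]
If $w|_{\p\cK}=0$ and $0\le j\le2N$, then
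\begin{equation}\label{ell1}
\|w\|_{H^{j+2}(\cK_2)}\le C_N\big(\|\cA w\|_{H^j(\cK_4)}+\|w\|_{H^1(\cK_4)}\big).
\end{equation}
If $w$ is smooth on the closed disc $D$ with center $x$ and radius $\ell$, then
\begin{equation}\label{ell2}
|\nabla w(x)|\ls\ell\sup_D|\cA w|+\min\big\{\ell^{-2}\|w\|_{L^2(D)},\ \ell^{-1}\|\nabla w\|_{L^2(D)}\big\}.
\end{equation}
\end{lemma}

Here \eqref{ell2} is the rescaled interior $W^{2,4}$ estimate combined with Sobolev embedding, applied to $w$ or to $w$ minus its mean. The next inequality is of the type introduced in \cite{KS,Sideris00}.

\begin{lemma}\label{lem:KS}
For $1\le r\le c_1t$ one has $\rho|\cA w|\ls|\p w|_1+t|\p_t^2w-\cA w|$.
\end{lemma}

\begin{proof}
Using $\p_t=t^{-1}(S-r\p_r)$ twice gives $w_{tt}=(r/t)^2w_{rr}+O(t^{-1}|\p w|_1)$. From $\nabla=\omega\p_r+r^{-1}\omega^\perp\Omega$ we get $e_k\cdot\cA w=c_k^2e_k\cdot w_{rr}+O(r^{-1}|\p w|_1)$. Hence
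\[
(r^2/t^2-c_k^2)\,e_k\cdot\cA w=c_k^2e_k\cdot(w_{tt}-\cA w)+O(t^{-1}|\p w|_1),\qquad k=1,2.
\]
Combine this with the trivial bound $|\cA w|\ls|\p w|_1$.
\end{proof}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $t\ge2t_0$, let $f$ be smooth with compact support in $[t_0,t]\times\overline\cK$, and put $M_j=\sup\cB^{-1}|f|_j$. If $i<j<m$ and $\theta=(j-i)/(m-i)$, then $M_j\ls M_i^{1-\theta}M_m^\theta$, uniformly in $t$.
\end{lemma}

\begin{proof}
Extend $-\nu$ to a smooth, compactly supported field $n(x)$, and consider
\[
n\cdot\nabla,\quad\p_1+2n\cdot\nabla,\quad\p_2+2n\cdot\nabla,\quad(1-\chi)\Omega,\quad\p_t,\quad S'=t\p_t+(1-\chi)r\p_r.
\]
These fields and the fields $Z$ are combinations of each other with coefficients in $\R+C_c^\infty(\R^2)$, so they define equivalent norms $|\cdot|_j$. From any point, each of them can be followed for parameter length $1/4$, in at least one direction, without leaving $[t_0,t]\times\overline\cK$. Along such a segment $\cB$ changes by a bounded factor. Taylor's formula along the segment gives $M_j\ls s^{-1}M_{j-1}+sM_{j+1}$ for $0<s\le1/4$. Taking $s=\frac14(M_{j-1}/M_{j+1})^{1/2}$ yields $M_j^2\ls M_{j-1}M_{j+1}$, which implies the lemma.
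\end{proof}

\subsection{Two key lemmas}

The first lemma corrects $\Gamma^au$ so that it satisfies the boundary condition. The resulting source terms are not small, but their time derivatives gain a factor $t^{-1}$. Put
\[
\cD_m=|\p u|_m+\mathbf 1_{\{r\le4\}}|u|_m.
\]

\begin{lemma}\label{lem:bdry}
Suppose $|\p u|_N\le\sigma\le\sigma_0$. For $|a|\le2N$ there are functions
\[
v_a=\Gamma^au-\sum_{|b|\le|a|}\chi_{ab}\Gamma^bu,\qquad\chi_{ab}\in C_c^\infty(\{r<2\}),
\]
and sources $P_a,f_a$ supported in $\{r\le2\}$, such that
\begin{equation}\label{va}
Lv_a=\dive(G_a+P_a)+f_a,\qquad v_a|_{\p\cK}=0.
\end{equation}
Let $\cQ_m^2=\sum_{|a|\le m}\|\p v_a\|^2_{L^2(\cK_4)}$ and $\cQ_{-1}=0$. For $|a|\le m\le2N$,
\begin{align}
\|\cD_m\|_{L^2(\cK_4)}&\le C_N\cQ_m,\label{loc1}\\
\|(P_a,f_a)\|&\le C_N\cQ_{m-1},\label{loc2}\\
\|\p_t(P_a,f_a)\|&\le C_Nt^{-1}\cQ_m,\label{loc3}\\
\|\nabla(P_a,f_a)\|&\le C_N\cQ_{m-1}+C_N(\sigma+t^{-1})\cQ_m.\label{loc4}
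\end{align}
\end{lemma}

\begin{proof}
Set $v_a=\Gamma^au-z_a$, with $z_a$ defined as follows. If $a$ contains a spatial letter, let $z_a=\chi\Gamma^au$. Otherwise let $z_a=\chi(\Gamma^a-\Gamma_*^a)u$, where $\Gamma_*^a$ is obtained by replacing each $\tilde S$ by $t\p_t-1=\tilde S-x\cdot\nabla$. In both cases $v_a|_{\p\cK}=0$. Moreover $z_a=\sum\chi_{ab}\Gamma^bu$ with scalar $\chi_{ab}$, and every word $b$ that occurs contains a spatial letter. For $m=0$ we have $v_0=u$ and $P_0=f_0=0$, and \eqref{loc1} is the Poincar\'e inequality. Let $m\ge1$.

For a word $b$ as above, commute a spatial letter to the left. This writes $w=\Gamma^bu$ as a combination of $\nabla\Gamma^{b'}u$ and $\Gamma^{b'}u$, $|b'|\le m-1$, with polynomial coefficients in $x$. Since $t\p_t=S-x\cdot\nabla$, on $\cK_2$ we obtain
\begin{equation}\label{wloc}
|w|\le C_N\cD_{m-1},\qquad|\p_tw|\le C_Nt^{-1}\cD_m,\qquad|\nabla w|\le C_N(|\nabla^2u|_{m-1}+\cD_{m-1}).
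\end{equation}
Write $L=\p_t^2-\p_i\mathbf a^{ij}\p_j$. For scalar $\varphi(x)$,
\[
L(\varphi w)=\dive(\varphi G_b)-\p_i\big((\mathbf a^{ij}+\mathbf a^{ji})w\,\p_j\varphi\big)-G_b\nabla\varphi+\p_j(\p_i\varphi\,\mathbf a^{ij})w.
\]
This gives \eqref{va}. By Lemma \ref{lem:comm} and $|\p u|_N\le1$, the sources $P_a$ and $f_a$ satisfy the three bounds \eqref{wloc}, as does $z_a$.

Put $\Xi_m=\|\cD_m\|_{L^2(\cK_4)}$. On $\cK_4$, the identity $\cA u=t^{-1}(S-x\cdot\nabla)\p_tu-\dive DV(\nabla u)$ shows that $|\cA u|_{m-1}\le C_N(\sigma+t^{-1})\cD_m$. Apply \eqref{ell1} to $(t\p_t)^iu$ with $i+j\le m-1$. Since $\p_t=t^{-1}(t\p_t)$, this gives
\begin{equation}\label{hess}
\big\||\nabla^2u|_{m-1}\big\|_{L^2(\cK_2)}\le C_N\Xi_{m-1}+C_N(\sigma+t^{-1})\Xi_m.
\end{equation}
Now use $\Gamma^au=v_a+z_a$, the Poincar\'e inequality for $v_a$, and \eqref{wloc}--\eqref{hess} for $z_a$:
\[
\Xi_m\le C_N\cQ_m+C_N\Xi_{m-1}+C_N(\sigma+t^{-1})\Xi_m.
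\]
The last term is absorbed, and \eqref{loc1} follows by induction. Then \eqref{loc2}--\eqref{loc4} follow from \eqref{wloc} and \eqref{hess}.
\end{proof}

The second lemma estimates the good components through the undifferentiated solution. Write $y_j=e_j\cdot u_r$ and $y=(y_1,y_2)$.

\begin{lemma}\label{lem:good}
Let $m<2N$. Suppose that $|\p u|_{m+1}\le\mu\cB$ at time $t$, where $\mu\le t^\delta$. Then in $\cC_k$, $k=1,2$,
\begin{align}
|r^{-1}\Omega u|_m+|u_t+c_ku_r|_m&\ls\mu t^{-5/4},\label{good1}\\
|(c_k^2-c_l^2)y_l-\Phi_l(y)|_m&\ls\mu t^{-5/4},\label{good2}\\
\sum_{|a|\le m}|\cG_k\Gamma^au|&\ls\mu t^{-5/4}+\mu^2t^{-1}.\label{good3}
\end{align}
\end{lemma}

\begin{proof}
Since $\int_{c_2t/4}^{c_1t}\cB\,dr\ls t^{-1/4}$, integration from $r=c_1t$ gives $|u|_{m+1}\ls\mu t^{-1/4}$ in $\cC_1\cup\cC_2$. In $\cC_k$ we have
\[
\p_t+c_k\p_r=t^{-1}(S-q_k\p_r),\qquad t^{-1}\w{q_k}\cB\ls t^{-5/4}.
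\]
This proves \eqref{good1}, and \eqref{good3} for the first two components of $\cG_k$.

Let $\Psi=(r/t)u_t+DW(\nabla u)\omega$. For a matrix field $\Sigma$,
\begin{equation}\label{polar}
\dive\Sigma=\p_r(\Sigma\omega)+r^{-1}(\Omega\Sigma)\omega^\perp.
\end{equation}
Also $u_{tt}=t^{-1}(S+1)u_t-\p_r((r/t)u_t)$. The equation therefore reads
\[
\p_r\Psi=t^{-1}(S+1)u_t-r^{-1}(\Omega DW(\nabla u))\omega^\perp=O_m(\mu t^{-1}\cB).
\]
Commuting with $Y^a$ and integrating from $r=c_1t$ gives $\Psi=O_m(\mu t^{-5/4})$. By \eqref{good1} we may replace $(r/t)u_t$ by $-c_k^2u_r$, and $\nabla u$ by $u_r\otimes\omega$, with an error of the same size. By \eqref{iso},
\[
W(u_r\otimes\omega)=\tfrac12(c_1^2y_1^2+c_2^2y_2^2)+\Phi(y).
\]
Hence $e_l\cdot DW(u_r\otimes\omega)\omega=c_l^2y_l+\Phi_l(y)$, and \eqref{good2} follows. In particular,
\begin{equation}\label{yl}
|y_l|_m\ls\mu t^{-5/4}+\mu^2\cB^2.
\end{equation}
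Finally, $e_l\cdot\p_r\Gamma_iw=Z_i(e_l\cdot w_r)$ when $\Gamma_i$ is $\p_t$, $\tilde\Omega$ or $\tilde S$. For $\p_1,\p_2$ the two sides differ by $r^{-1}\nabla w$ times a smooth function of $\omega$. Thus $|e_l\cdot\p_r\Gamma^au|\ls|y_l|_m+r^{-1}|\nabla u|_m$, which completes \eqref{good3}.
\end{proof}

\subsection{Bootstrap assumptions}\label{sec:BA}

Let $u$ be a smooth solution on $[t_0,T]$ whose data satisfy \eqref{data}. Until Section \ref{sec:proof} we assume that, for some $\ve_1\ge\ve$,
\begin{gather}
|\p u|_{N+1}\le\ve_1\cB\qquad\text{on }[t_0,T]\times\cK,\label{BA1}\\
\sigma:=\ve_1+|\alpha|\ve_1T^{1/2}+(|\beta_1|+|\beta_2|)\ve_1^2\log T\le\sigma_0.\label{BA2}
\end{gather}
Condition \eqref{BA2} lets us treat the three cases of Theorem \ref{thm} together.

\section{Energy estimates}\label{sec3}

\subsection{The multiplier inequality and the null structure}

Fix $|a|\le m\le2N$ and write $v=v_a$, $G=G_a+P_a$, $f=f_a$. We keep the source terms inside the Lagrangian. Define
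\[
\cR(t,x,\xi,H)=\tfrac12D^2V(\nabla u(t,x))[H,H]+G(t,x)\cdot H-f(t,x)\cdot\xi.
\]
The derivatives $\cR_t$, $\cR_{x_i}$ and $\cR_r=\omega_i\cR_{x_i}$ are taken with $(\xi,H)$ fixed. They and $\cR$ are then evaluated at $(\xi,H)=(v,\nabla v)$. Put
\begin{gather*}
\cW=W_2(\nabla v)+\cR,\qquad\cL=\tfrac12|v_t|^2-\cW,\qquad
\Sigma'=D^2V(\nabla u)\nabla v+G,\qquad\Sigma=DW_2(\nabla v)+\Sigma',\\
\Theta=v\cdot\Big(v_t+c_2v_r+\frac{c_2}{2r}v\Big)=v\cdot v_t+\frac{c_2}2\dive(|v|^2\omega).
\end{gather*}
Then \eqref{va} reads $v_{tt}=\dive\Sigma+f$.

\begin{lemma}\label{lem:mult}
Let $\phi(t,r)$ and $\psi(t,r)\ge0$ be smooth, let $g=\psi/(2r)$, and put
\[
E[v]=\int_\cK\Big\{\phi\big(\tfrac12|v_t|^2+\cW\big)+\psi\,v_t\cdot v_r+g\Theta\Big\}dx.
\]
Then $\frac d{dt}E[v]\le\int_\cK(I_1+I_2+I_3+I_4)dx$, where
\begin{align*}
I_1&=\phi_t\big(\tfrac12|v_t|^2+\cW\big)-\phi_r\,\Sigma\omega\cdot v_t,\\
I_2&=\psi_t\,v_t\cdot v_r-\psi_r(\Sigma\omega\cdot v_r+\cL)-r^{-2}\psi\,\Sigma\omega^\perp\cdot\Omega v,\\
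I_3&=g_t\Theta-g_r\,v\cdot(\Sigma\omega+c_2v_t),\\
I_4&=\phi\cR_t+\psi\cR_r+g(G\cdot\nabla v-f\cdot v).
\end{align*}
\end{lemma}

\begin{proof}
Let $\Sigma^j$ be the columns of $\Sigma$. The equation gives
\begin{align*}
\p_t(\tfrac12|v_t|^2+\cW)&=\p_j(\Sigma^j\cdot v_t)+\cR_t,\\
\p_t(v_t\cdot\p_iv)&=\p_j(\Sigma^j\cdot\p_iv)+\p_i\cL+\cR_{x_i},\\
\p_t\Theta&=\p_j(\Sigma^j\cdot v+c_2\omega_jv\cdot v_t)+2\cL+G\cdot\nabla v-f\cdot v.
\end{align*}
Multiply these by $\phi$, $\psi\omega_i$ and $g$, add, and integrate by parts. The terms $-r^{-1}\psi\cL$ and $2g\cL$ cancel, and $I_1,\dots,I_4$ remain. On $\p\cK$ we have $v=v_t=0$ and $\nabla v=\p_\nu v\otimes\nu$. The boundary integrand is therefore
\[
\psi\,(\omega\cdot\nu)(\Sigma\cdot\nabla v-\cW)=\tfrac12\psi\,(\omega\cdot\nu)D^2W(\nabla u)[\nabla v,\nabla v],
\]
which is nonpositive because $\cO$ is star-shaped.
\end{proof}

\begin{lemma}\label{lem:null}
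In $\cC_k$, $k=1,2$, one has $|\Sigma'|\ls\sigma t^{-1/2}\cD_m$ and
\[
|\cR|+|\cR_t|+|\cR_r|+|t\cR_t+r\cR_r|+|G\cdot\nabla v|+|\Sigma'\omega\cdot v_r|+|\Sigma'\omega\cdot v_t|\ls\cT_k,
\]
where
\[
\cT_k=\sigma t^{-1/2}\w{q_k}^{-3/4}\cD_m\sum_{|b|\le m}|\cG_kv_b|+\sigma t^{-1}\cD_m^2.
\]
\end{lemma}

\begin{proof}
In these regions $v_b=\Gamma^bu$ and $P_a=f_a=0$. The bound on $\Sigma'$ follows from Lemma \ref{lem:comm} and \eqref{BA1}. For the same reason, each quantity in the second estimate is, up to $O(\ve_1^2t^{-1}\cD_m^2)$, a combination with bounded coefficients of terms
\[
D^3V(0)[\nabla\Gamma^{b_1}u,\nabla\Gamma^{b_2}u,H],\qquad|b_1|\le N,\quad|b_2|\le m,\quad H\in\{\nabla v,\ v_r\otimes\omega,\ v_t\otimes\omega\}.
\]
For any $w$, each of $\nabla w$, $w_r\otimes\omega$ and $-c_k^{-1}w_t\otimes\omega$ equals $(e_k\cdot w_r)\,e_k\otimes\omega+O(|\cG_kw|)$. On three copies of $e_k\otimes\omega$, the form $D^3V(0)$ takes the value $\Phi_{kkk}$, which is $\alpha$ or $0$. Hence the term above is bounded by a constant times
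\[
\big(|\alpha||\p\Gamma^{b_1}u|+|\cG_k\Gamma^{b_1}u|\big)\cD_m^2+|\p\Gamma^{b_1}u|\,\cD_m\sum_{|b|\le m}|\cG_kv_b|.
\]
Now use \eqref{BA1}, \eqref{good3} with $\mu=\ve_1$, and $|\alpha|\ve_1t^{-1/2}\le\sigma t^{-1}$.
\end{proof}

\subsection{Energy estimates with a growth rate independent of the order}

\begin{lemma}\label{lem:energy}
There is a constant $A=A(c_1,c_2,\cO)$, independent of $N$, such that
\begin{equation}\label{energy}
\big\||\p u|_{2N}\big\|+\|u\|\ls\ve t^A\qquad\text{for }t_0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Choose smooth cutoffs $0\le\zeta_1,\zeta_2\le1$ depending only on $c_1,c_2$. Let $\zeta_1=0$ on $(-\infty,\bar c]$ and $\zeta_1=1$ near $[c_1,\infty)$. Let $\zeta_2$ be supported in $(c_2/2,\bar c)$ with $\zeta_2=1$ near $c_2$. Both are evaluated at $r/t$. Apply Lemma \ref{lem:mult} with
\[
\phi=1+\zeta_1\int_{-\infty}^{q_1}\w{s}^{-3/2}ds,\qquad
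\psi=\zeta_2\,(c_2-\kappa)+\frac{rh(r)}t,\qquad
\kappa=\frac{c_2}{1+c_1}\frac{\w{q_2}}t,
\]
where $h$ is given by Lemma \ref{lem:hardy}. Note that $\kappa\le c_2$ for $r\le c_1t$. Define
\[
\fe[v]=t^{-2}|v|^2+
\begin{cases}|\cG_2v|^2+\kappa|\p v|^2&\text{in }\cC_2,\\ |\p v|^2&\text{elsewhere},\end{cases}
\qquad\fe_m=\sum_{|a|\le m}\fe[v_a],\qquad\cE_m=\int_\cK\fe_m\,dx,
\]
and $\cE_{-1}=0$. We write $\Err$ for any quantity bounded by $o(1)\cE_m+C(\cE_{m-1}\cE_m)^{1/2}$. By \eqref{loc1},
\[
\cQ_m^2+\|\cD_m\|^2_{L^2(\cC_0\cup\cC_1)}\le C_N\cE_m.
\]
In $\cC_2$ we have $\kappa\cD_m^2\ls\fe_m$, so
\begin{equation}\label{T2}
|\Sigma'|\ls\sigma\fe_m^{1/2},\qquad\cT_2\ls\sigma\w{q_2}^{-1}\fe_m.
\end{equation}

\smallskip\noindent\emph{Step 1. Coercivity.}
We have $\dive v=\omega\cdot v_r+r^{-1}\omega^\perp\cdot\Omega v$, and so
\[
\tfrac12|v_t|^2+W_2(\nabla v)+c_2v_t\cdot v_r
=\tfrac12|v_t+c_2v_r|^2+\frac{c_2^2}{2r^2}|\Omega v|^2+\frac{c_1^2-c_2^2}2(\dive v)^2\ge C_*^{-1}|\cG_2v|^2.
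\]
In $\cC_2$ we have $\phi=1$ and $0\le\psi\le c_2-\kappa$. Taking a convex combination of this expression and the usual energy density gives
\[
\tfrac12|v_t|^2+W_2(\nabla v)+\psi v_t\cdot v_r\ge C_*^{-1}\big(|\cG_2v|^2+\kappa|\p v|^2\big).
\]
In the same region, $|g\Theta|\le C_*t^{-1}|v|(|\cG_2v|+t^{-1}|v|)$.

In $\cC_0$, the terms of $E[v]$ containing $\psi$ or $g$ are supported in $\cK_{R_K}$ and carry a factor $t^{-1}$. By the Poincar\'e inequality they contribute $\Err$. Also $\int_\cK|\phi\cR|dx=\Err$, by Lemmas \ref{lem:comm} and \ref{lem:null}, \eqref{T2} and \eqref{loc2}. Hence, for a large $\Lambda$ depending only on $c_1,c_2,\cO$, the functional
\[
F_m=\sum_{|a|\le m}\big(E[v_a]+\Lambda t^{-2}\|v_a\|^2\big)
\]
satisfies
\begin{equation}\label{coer}
\cE_m\le C_*F_m+C\cE_{m-1}.
\end{equation}
To differentiate the added term, write
\[
\frac d{dt}\|v\|^2=\int_\cK\big\{2v\cdot(v_t+c_2\zeta_2v_r)+c_2\dive(\zeta_2\omega)|v|^2\big\}dx.
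\]
Since $|v_t+c_2\zeta_2v_r|^2\le C_*\fe[v]$, it follows that
\begin{equation}\label{L2term}
t\frac d{dt}\big(t^{-2}\|v\|^2\big)\le C_*\int_\cK\fe[v]dx.
\end{equation}

\smallskip\noindent\emph{Step 2. The region $\cC_1$.}
Here $\psi=g=0$. We have the identity
\begin{align*}
&c_1\big(\tfrac12|v_t|^2+W_2(\nabla v)\big)+DW_2(\nabla v)\omega\cdot v_t\\
&\qquad=c_1W_2\big(\nabla v+c_1^{-1}v_t\otimes\omega\big)+\frac{c_1^2-c_2^2}{2c_1}(\omega^\perp\cdot v_t)^2\ge C_*^{-1}|\cG_1v|^2.
\end{align*}
The pair $(\phi_t,\phi_r)$ differs from $\w{q_1}^{-3/2}(-c_1,1)$ by at most $C_*t^{-1}$, because $|q_1|\ge t/C_*$ where $\zeta_1\ne1$. By Lemma \ref{lem:null},
\[
I_1+I_4\le-C_*^{-1}\w{q_1}^{-3/2}|\cG_1v|^2+C_*t^{-1}|\p v|^2+C\cT_1.
\]
Since $\cT_1\ls\sigma\w{q_1}^{-3/2}\sum_{|b|\le m}|\cG_1v_b|^2+\sigma t^{-1}\cD_m^2$, summation over $a$ gives
\begin{equation}\label{C1}
t\sum_{|a|\le m}\int_{\cC_1}\sum_{j=1}^4I_j\,dx\le C_*\cE_m+\Err.
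\end{equation}

\smallskip\noindent\emph{Step 3. The region $\cC_2$.}
Here $I_1=0$. We have $(\p_t+c_2\p_r)\kappa=-\kappa/t$, and $\kappa\ge C_*^{-1}$ where $\zeta_2\ne1$. Consequently
\[
t|\psi_t+c_2\psi_r|+|\psi-r/t|\le C_*\kappa,\qquad t|\psi_r|+t|g|+t^2|\p g|\le C_*.
\]
Write
\[
I_2=(\psi_t+c_2\psi_r)v_t\cdot v_r-\psi_r(c_2v_t\cdot v_r+\Sigma\omega\cdot v_r+\cL)-r^{-2}\psi\,\Sigma\omega^\perp\cdot\Omega v.
\]
Direct computation shows that the main parts of the remaining factors contain only good components:
\begin{align*}
c_2v_t\cdot v_r+\Sigma\omega\cdot v_r+\cL&=\tfrac12|v_t+c_2v_r|^2+\tfrac12(c_1^2-c_2^2)(\omega\cdot v_r)^2\\
&\qquad-W_2(r^{-1}\Omega v\otimes\omega^\perp)+\Sigma'\omega\cdot v_r-\cR,\\
\Sigma\omega^\perp&=c_2^2r^{-1}\Omega v+(c_1^2-c_2^2)(\dive v)\omega^\perp+\Sigma'\omega^\perp,\\
\Sigma\omega+c_2v_t&=c_2(v_t+c_2v_r)+(c_1^2-c_2^2)(\dive v)\omega+\Sigma'\omega.
\end{align*}
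By Lemma \ref{lem:null} and \eqref{T2}, we get $t(|I_2|+|I_3|)\le C_*\fe[v]+C\sigma\fe_m$. For $I_4$ we use the scaling field:
\[
\cR_t+\psi\cR_r=t^{-1}(t\cR_t+r\cR_r)+(\psi-r/t)\cR_r.
\]
Thus $t|I_4|\ls\w{q_2}\cT_2\ls\sigma\fe_m$. Therefore \eqref{C1} also holds with $\cC_2$ in place of $\cC_1$.

\smallskip\noindent\emph{Step 4. The region $\cC_0$.}
Here $\phi=1$, $\psi=rh/t$ and $g=h/(2t)$. So $I_1=0$ and
\begin{align*}
tI_2&=-h\Big(\tfrac12|v_t|^2+\tfrac12D^2W(\nabla u)[\nabla v,\nabla v]+f\cdot v\Big)-rh'(\Sigma\omega\cdot v_r+\cL)-\frac{rh}tv_t\cdot v_r,\\
tI_3&=-\frac h{2t}\Theta-\frac{h'}2\,v\cdot(\Sigma\omega+c_2v_t).
\end{align*}
The term $hf\cdot v$ contributes $\Err$ by \eqref{loc2}, and so do the two terms with a factor $t^{-1}$. On the support of $h'$ we have $P_a=f_a=0$ and $|rh'|\le1$. Using \eqref{hardy} for the last term, we obtain
\begin{equation}\label{virial}
t\int_{\cC_0}(I_2+I_3)dx\le-C_*^{-1}K\|\p v\|^2_{L^2(\cK_4)}+C_*\int_\cK\fe[v]dx+\Err.
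\end{equation}
The constants $C_*$ here do not depend on $K$.

In $I_4$, consider first the part coming from $D^2V(\nabla u)$ and $G_a$. By $t\p_t=S-r\p_r$, Lemma \ref{lem:comm} and \eqref{B}, its contribution to $t|I_4|$ is at most $C\ve_1r\cB\cD_m^2\le C\sigma\cD_m^2$. Its integral is $\Err$. Next consider the part coming from $P_a$ and $f_a$. The terms with a factor $\psi$ or $g$ contribute $\Err$, by \eqref{loc2} and \eqref{loc4}. By \eqref{loc3}, the remaining term satisfies
\[
t\int_\cK|\p_tP_a\cdot\nabla v-\p_tf_a\cdot v|\,dx\le C_N\cQ_m^2.
\]
After summation over $|a|\le m$, the first term on the right of \eqref{virial} absorbs this, provided $K\ge C_*C_N$. Therefore \eqref{C1} also holds with $\cC_0$ in place of $\cC_1$.

\smallskip\noindent\emph{Step 5. Conclusion.}
Steps 2--4 and \eqref{L2term} give $tF_m'\le C_*\cE_m+C\cE_{m-1}$. By \eqref{coer},
\[
tF_m'\le A_*F_m+C\cE_{m-1},\qquad0\le m\le2N,
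\]
where $A_*$ depends only on $c_1,c_2,\cO$. The equation and \eqref{data} give $|F_m(t_0)|\ls\ve^2$. If $\cE_{m-1}\ls\ve^2t^{A_*+1}$, then $(t^{-A_*}F_m)'\le C\ve^2$, and \eqref{coer} gives $\cE_m\ls\ve^2t^{A_*+1}$. By induction this bound holds for $m=2N$. Finally, the left side of \eqref{energy} is at most $Ct\,\cE_{2N}^{1/2}$.
\end{proof}

We now take $N_0\ge3+4000(A+2)$ and put
\[
\theta=\frac4{N-3},\qquad\ve_2=\ve^\theta\ve_1^{1-\theta}.
\]
Then $\theta(A+2)\le\delta$ and $\ve\le\ve_2\le\ve_1$.

\begin{lemma}\label{lem:rough}
One has $\cD_{N+5}\ls\ve_2t^\delta\cB$. For each fixed $R$, one has $|u|_{N+5}\le C_R\ve_2t^{\delta-1/4}$ on $\cK_R$.
\end{lemma}

\begin{proof}
By \eqref{energy}, Sobolev embedding and \eqref{B}, $|\p u|_{2N-2}\ls\ve t^{A+2}\cB$. This gives $|\p u|_{N+5}\ls\ve_2t^\delta\cB$ directly when $t\le2t_0$. For $t\ge2t_0$ the same bound follows by interpolation with \eqref{BA1}, using Lemma \ref{lem:interp}. On $\cK_R$,
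\[
|u|_{N+5}\le C_R\Big(|\nabla u|_{N+4}+\sum_{i\le N+5}|(t\p_t)^iu|\Big).
\]
The functions $(t\p_t)^iu$ vanish on $\p\cK$, so they are bounded by integrating their gradients.
\end{proof}

\subsection{Estimates of the solution itself and decay of the local energy}

Let $\zeta=\zeta(r/t)$ be a smooth cutoff with $0\le\zeta\le1$, $\zeta=1$ in $\cC_0$, and $\zeta=0$ for $r\ge c_2t/2$.

\begin{lemma}\label{lem:L2}
For $t_0\le t\le T$,
\begin{equation}\label{L2}
\big\||u|_{N+5}\big\|\ls\ve_2t^{2\delta+1/2},\qquad\big\|\zeta|\nabla u|_{N+3}\big\|\ls\ve_2t^{2\delta-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\sup_{t_0\le t\le T}t^{-2\delta-1/2}\||u|_{N+5}\|$, which is finite. For $|a|\le N+5$, write \eqref{va} as
\begin{equation}\label{flat}
\p_t^2v_a-\cA v_a=\dive(\cF_a+P_a)+f_a,\qquad\cF_a=G_a+D^2V(\nabla u)\nabla v_a.
\end{equation}
Lemma \ref{lem:rough}, \eqref{B} and $t\p_t=S-r\p_r$ give
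\begin{equation}\label{small}
\begin{aligned}
\|\cF_a\|&\ls\ve_2t^{2\delta-1/2}&&\text{for }|a|\le N+5,\\
|\p_tv_a|+|\p_t^2v_a|&\ls\ve_2t^{-1}&&\text{on }\cK_{R_K},\text{ for }|a|\le N+4.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 1. The local energy controls $X$.}
Let $J$ be the square root of the Dirichlet realization of $-\cA$. If $\|\eta\|=1$, then $\varphi=J^{-1}\sin(sJ)\eta$ lies in $H^1_0(\cK)$ and $\|\nabla\varphi\|\le c_2^{-1}$ for all $s$. Pair Duhamel's formula for \eqref{flat} with $\eta$. Use the Poincar\'e inequality for $\varphi$ in the terms containing $f_a$ and $\p_tv_a(t_0)$. This gives
\[
\|v_a(t)\|\le C\ve+C_*\int_{t_0}^t\big(\|\cF_a\|+\|P_a\|+\|f_a\|\big)ds.
\]
By Lemma \ref{lem:rough}, $\|v_a-\Gamma^au\|\ls\ve_2$. With \eqref{loc2} and \eqref{small} we obtain
\begin{equation}\label{stepA}
\big\||u|_{N+5}\big\|\le C\ve_2t^{2\delta+1/2}+C_Nt^{1/2}\Big(\int_{t_0}^t\cQ_{N+4}^2\,ds\Big)^{1/2}.
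\end{equation}

\smallskip\noindent\emph{Step 2. $X$ controls the interior energy.}
Let $v=v_a$ with $|a|=j\le N+4$. On the support of $\zeta$ we have $|v_t|\le t^{-1}|Sv|+\frac{c_2}2|\nabla v|$. Hence
\[
2W_2(\nabla v)-|v_t|^2\ge\tfrac12c_2^2|\nabla v|^2-2t^{-2}|Sv|^2.
\]
Multiply \eqref{flat} by $\zeta^2v$ and integrate by parts. Using $|\p\zeta|\le C_*t^{-1}$, \eqref{loc2} and \eqref{small}, we find
\[
\frac d{dt}\int_\cK\zeta^2v\cdot v_t\,dx+\frac{c_2^2}4\|\zeta\nabla v\|^2\le(C_NX^2+C\ve_2^2)t^{4\delta-1}+C_N\cQ_{j-1}^2.
\]
The differentiated integral equals $t^{-1}\int_\cK\{\zeta^2v\cdot Sv+\frac12\dive(\zeta^2x)|v|^2\}dx$, so its absolute value is at most $C_NX^2t^{4\delta}$. By \eqref{small},
\begin{equation}\label{Qgrad}
\cQ_j^2\le\sum_{|b|\le j}\|\nabla v_b\|^2_{L^2(\cK_4)}+C\ve_2^2t^{-2}.
\end{equation}
Integration in time and induction on $j$ now give
\begin{equation}\label{stepB}
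\sum_{|a|\le N+4}\int_{t_0}^t\|\zeta\nabla v_a\|^2ds\le(C_NX^2+C\ve_2^2)t^{4\delta}.
\end{equation}

\smallskip\noindent\emph{Step 3. The local energy is a small part of the interior energy.}
At a fixed time, multiply \eqref{flat} by $hv$:
\[
2\int_\cK hW_2(\nabla v)dx=\int_\cK\big\{-h'v\cdot DW_2(\nabla v)\omega-hv\cdot v_{tt}-(\cF_a+P_a)\cdot\nabla(hv)+hf_a\cdot v\big\}dx.
\]
By \eqref{hardy}, the first term on the right contributes at most $C_*\|\zeta\nabla v\|^2$. By \eqref{small} and the Poincar\'e inequality, the terms with $v_{tt}$ and $\cF_a$ contribute at most $C\ve_2t^{2\delta-1/2}\|\zeta\nabla v\|$. For the other terms use \eqref{loc2}. Thus
\[
K\|\nabla v\|^2_{L^2(\cK_4)}\le C_*\|\zeta\nabla v\|^2+C_NK\cQ_{j-1}\|\nabla v\|_{L^2(\cK_4)}+C\ve_2^2t^{4\delta-1}.
\]
Divide by $K$ and argue by induction on $j$, using \eqref{Qgrad}. With \eqref{stepB} this yields
\begin{equation}\label{stepC}
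\int_{t_0}^t\cQ_{N+4}^2\,ds\le(C_NK^{-1}X^2+C\ve_2^2)t^{4\delta}.
\end{equation}
By \eqref{stepA} and \eqref{stepC}, $X\le C\ve_2+C_NK^{-1/2}X$. We take $K$ so large that $C_NK^{-1/2}\le1/2$, and the first estimate in \eqref{L2} follows.

\smallskip\noindent\emph{Step 4. Decay at each time.}
By \eqref{stepB}, \eqref{stepC} and \eqref{loc1}, we have $\int_{t_0}^t\|\zeta|\nabla u|_{N+4}\|^2ds\ls\ve_2^2t^{4\delta}$. The field $S'=t\p_t+(1-\chi)r\p_r$ annihilates $\zeta$, and its spatial part vanishes near $\p\cK$. An integration by parts therefore gives
\[
\frac d{dt}\big(t\|\zeta w\|^2\big)\ls\big\|\zeta|w|_1\big\|^2.
\]
Taking $w=Z^a\nabla u$ with $|a|\le N+3$ and integrating in time proves the second estimate.
\end{proof}

\section{Improved pointwise estimates and proof of Theorem \ref{thm}}\label{sec4}

We now remove the factor $t^\delta$ from Lemma \ref{lem:rough} at order $N+1$.

\subsection{Decay away from the two cones}

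\begin{lemma}\label{lem:away}
If $\rho\ge t^{19/20}$, then $|\p u|_{N+1}\ls\ve_2\cB$.
\end{lemma}

\begin{proof}
On $\cK_4$, Sobolev embedding and \eqref{L2} give $|\nabla u|_{N+1}\ls\ve_2t^{2\delta-1/2}$. Lemma \ref{lem:rough} gives $|\p_tu|_{N+1}\ls t^{-1}|u|_{N+2}\ls\ve_2t^{-1}$ there. Both bounds are $\ls\ve_2\cB$.

Let $4\le r\le c_1t$ and $w=\Gamma^au$ with $|a|\le N+1$. Let $D$ be the disc with center $x$ and radius $\ell=\frac12\min\{r,t^{9/10}\}$. Then $D\subset\cK$, and $r,\rho,\cB$ vary by bounded factors on $D$. Lemmas \ref{lem:comm} and \ref{lem:rough} give $|w_{tt}-\cA w|\ls\ve_2t^{2\delta}\cB^2$. By Lemma \ref{lem:KS},
\[
\ell\sup_D|\cA w|\ls\ve_2t^{2\delta}\cB\Big(\frac\ell\rho+\frac{\ell t\cB}\rho\Big)\ls\ve_2t^{2\delta}\cB\big(t^{-1/20}+t^{3/2}\rho^{-7/4}\big)\ls\ve_2\cB.
\]
If $r\ge t^{9/10}$, then \eqref{L2} gives $\ell^{-2}\|w\|\ls\ve_2t^{2\delta-13/10}\ls\ve_2\cB$. If $r\le t^{9/10}$, then $D\subset\cC_0$ because $t_0$ is large, and \eqref{L2} gives $\ell^{-1}\|\nabla w\|_{L^2(D)}\ls\ve_2r^{-1}t^{2\delta-1/2}\ls\ve_2\cB$. In both cases \eqref{ell2} yields $|\nabla w|\ls\ve_2\cB$.

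Finally, $|w_t|\le t^{-1}|Sw|+c_1|\nabla w|$. Since $\ell\gtrsim rt^{-1/10}$,
\[
t^{-1}|Sw|\ls(t\ell)^{-1}\|Sw\|+t^{-1}\ell\sup_D|\nabla Sw|\ls\ve_2r^{-1}t^{2\delta-2/5}+\ve_2t^{\delta-1/10}\cB\ls\ve_2\cB.\qedhere
\]
\end{proof}

\subsection{Decay near the two cones}

For large $t_0$, the set $\{\w{q_k}\le t^{19/20},\ r\le c_1t\}$ lies in $\cC_k$. Put
\[
d_1=\dive u,\quad d_2=\p_1u^2-\p_2u^1,\quad s_j=e_j\cdot u_t,\quad w_k=\tfrac12(d_k-c_k^{-1}s_k),\quad U_k=r^{1/2}w_k.
\]

\begin{lemma}\label{lem:transport}
Let $\alpha_1=\alpha$, $\alpha_2=0$ and $\gamma_k=\frac1{2c_k}\big(\alpha_kw_k+\frac12\beta_kw_k^2\big)$. If $\w{q_k}\le t^{19/20}$, then
\begin{equation}\label{transport}
\big(\p_t+(c_k+\gamma_k)\p_r\big)U_k=O_{N+1}\big(\ve_2t^{-41/40}\w{q_k}^{-3/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rough}, Lemma \ref{lem:good} applies with $m=N+2$ and $\mu=C\ve_2t^\delta\le t^\delta$. Since $d_j=y_j+r^{-1}e_j^\perp\cdot\Omega u$, \eqref{good1} gives
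\begin{equation}\label{approx}
d_j-y_j,\quad s_j+c_ky_j,\quad w_k-y_k\ =\ O_{N+2}(\mu t^{-5/4}),\qquad j=1,2.
\end{equation}
From $\cA u=c_1^2\nabla d_1+c_2^2\nabla^\perp d_2$ we obtain, with signs that play no role,
\begin{align*}
\p_td_k&=\p_rs_k+r^{-1}s_k\pm r^{-1}\Omega s_l,\\
\p_ts_k&=c_k^2\p_rd_k\pm c_l^2r^{-1}\Omega d_l+e_k\cdot\dive DV(\nabla u).
\end{align*}
By \eqref{polar} and \eqref{good1}, the last term equals $\p_r\big(\Phi_k(y)\big)+O_{N+1}(\mu^2t^{-5/4}\cB)$. Combining the two equations and using \eqref{approx} and \eqref{yl}, we get
\begin{equation}\label{wk}
(\p_t+c_k\p_r)w_k+\frac{c_k}{2r}w_k+\frac1{2c_k}\p_r\big(\Phi_k(y)\big)=O_{N+1}\big(\mu t^{-9/4}+\mu^2t^{-5/4}\cB\big).
\end{equation}
Next, \eqref{good2}, \eqref{yl} and Taylor's formula identify the forced component:
\[
y_l=\frac{\Phi_{kkl}}{2(c_k^2-c_l^2)}\,y_k^2+O_{N+2}(\mu t^{-5/4}).
\]
Also $\Phi_k(y)=\frac12\Phi_{kkk}y_k^2+\Phi_{kkl}y_ky_l+\frac16\Phi_{kkkk}y_k^3$, up to smooth multiples of $y_l^2$, $y_k^2y_l$ and $y_k^4$. These remainders are $O_{N+2}(\mu^2t^{-5/4}\cB)$, because $t^{-5/4}\ls\cB\ls t^{-1/2}$. By \eqref{null} and $\Phi_{112}=\Phi_{222}=0$,
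\[
\Phi_{kkk}=\alpha_k,\qquad\Phi_{kkkk}+\frac{3\Phi_{kkl}^2}{c_k^2-c_l^2}=\beta_k.
\]
Hence
\[
\Phi_k(y)=\tfrac12\alpha_kw_k^2+\tfrac16\beta_kw_k^3+O_{N+2}(\mu^2t^{-5/4}\cB).
\]
Insert this in \eqref{wk}, multiply by $r^{1/2}$, and use $r^{1/2}\p_rw_k=\p_rU_k-U_k/(2r)$. The left side of \eqref{transport} is then
\[
O_{N+1}\big(\mu t^{-7/4}+\mu^2t^{-5/4}\w{q_k}^{-3/4}\big).
\]
In our region $t^{-3/4}\le t^{-3/80}\w{q_k}^{-3/4}$, and $3/80-\delta>1/40$. This proves \eqref{transport}.
\end{proof}

\begin{lemma}[Improvement of \eqref{BA1}]\label{lem:improve}
On $[t_0,T]\times\cK$ one has $|\p u|_{N+1}\ls\ve_2\cB$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:away} we may assume $\w{q_k}\le t^{19/20}$ for $k=1$ or $k=2$. Apply $\hat Y^a$ with $|a|\le N+1$ to \eqref{transport}. The commutator $[\hat Y^a,\gamma_k]\p_rU_k$ contains at most $N+1$ derivatives of $U_k$, so
\begin{equation}\label{ode}
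\big|\big(\p_t+(c_k+\gamma_k)\p_r\big)Y^aU_k\big|\ls|\gamma_k|_{N+1}|U_k|_{N+1}+\ve_2t^{-41/40}\w{q_k}^{-3/4}.
\end{equation}
By \eqref{BA1}, $|\gamma_k|_{N+1}\ls|\alpha|\ve_1t^{-1/2}+|\beta_k|\ve_1^2t^{-1}$. By \eqref{BA2}, the integral of this bound over $[t_0,T]$ is $O(\sigma)$.

Follow the curve $\dot r=c_k+\gamma_k$ backwards, with $\omega$ fixed, until $t=t_0$ or $\w{q_k}=t^{19/20}$. Along this curve $q_k$ changes by at most $C\sigma\le1$. At its endpoint $|U_k|_{N+1}\ls\ve_2\w{q_k}^{-3/4}$, by \eqref{data} or Lemma \ref{lem:away}. Gronwall's inequality and \eqref{ode} give the same bound along the whole curve. Finally, \eqref{good1}, \eqref{yl} and \eqref{approx} yield
\[
|\p u|_{N+1}\ls t^{-1/2}|U_k|_{N+1}+\ve_2t^{\delta-5/4}+\ve_2t^{2\delta}\cB^2\ls\ve_2\cB,
\]
since $t^{-5/4}\ls t^{-3/80}\cB$ in this region.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proof}

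\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{lem:improve}, there is $C_1\ge1$, independent of $\ve,\ve_1,T$, such that \eqref{BA1} and \eqref{BA2} imply
\[
|\p u|_{N+1}\le C_1\ve^\theta\ve_1^{1-\theta}\cB.
\]
After enlarging $C_1$, we also have $|\p u|_{N+1}\le C_1\ve\cB$ at $t=t_0$. Choose $\ve_1=(2C_1)^{1/\theta}\ve$. Then \eqref{BA1} holds with $\ve_1/2$ at $t_0$, and it improves to $\ve_1/2$ on every interval where \eqref{BA1} and \eqref{BA2} hold.

If $c$ and then $\ve_0$ are small, \eqref{BA2} holds for all $T<t_0+T_\ve$ in each of the cases (i)--(iii). By continuity, \eqref{energy} and the local theory, the solution exists and satisfies \eqref{BA1} on $[t_0,t_0+T_\ve)$.

Translating time back changes $q_k$ by a constant and $S$ by a multiple of $\p_t$. So \eqref{BA1} gives \eqref{thm:a}, and \eqref{thm:b} follows from \eqref{B}. The estimate \eqref{thm:c} follows from \eqref{thm:b} for bounded times. Once $\cK_R\subset\cC_0$, it follows from \eqref{L2} for the spatial derivatives, and from $t\p_t=S-r\p_r$ and Lemma \ref{lem:rough} for the time derivative.
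\end{proof}

\end{document}
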